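# Replicas of the Gauge Group and Primitive Vassiliev Invariants

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A short proof is given of the factorization theorem of Alvarez and Labastida, according to which only primitive Vassiliev invariants occur in the logarithm of a Chern-Simons or quantum group knot invariant. Replacing the gauge group $G$ by $G^N$ raises the invariant to the power $N$ and multiplies each connected group factor by $N$. The theorem is the part of this statement that is linear in $N$. The argument needs no Hopf algebra, no resummation and no algebraic independence of group factors.

## 1 Introduction

A knot invariant is a Vassiliev invariant of order at most $i$ if its alternating sum over the resolutions of any knot with $i+1$ double points vanishes [1, 2]. Many such invariants come from the polynomials of Chern-Simons theory [3] and of quantum groups [4]. It was shown in [2, 5] that after the substitution $t=e^x$ the coefficient of $x^i$ in such a polynomial has order at most $i$. In [6] these coefficients were split into group factors, which do not depend on the knot, and geometrical factors, which do not depend on the group.

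Alvarez and Labastida [7] found that the series exponentiates when it is written in a "canonical" basis, whose elements are products of group factors of connected diagrams. The exponent contains just the geometrical factors of the connected elements, which they call primitive invariants. Their proof expands the invariant of a product of two groups in two couplings and matches the coefficients of all monomials in the connected group factors, taking these monomials to be independent. The series is then resummed, one connected diagram at a time.

Two other approaches are known. In the shorter one, diagrams modulo the STU relation are made into a commutative and cocommutative Hopf algebra [8, 9]. The perturbative series is shown to be group-like, so that its logarithm is primitive. The primitive elements are then identified with combinations of connected diagrams, usually through the Milnor-Moore theorem.

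The other approach is non-abelian exponentiation [10, 11], which was derived in [12] by the replica trick. There the replicas of the gauge field act on a single representation space and must be put in order. The connectedness of the exponent is obtained in [13] from the Magnus and Baker-Campbell-Hausdorff series, and in [14] from the Magnus series and a generating function.

The purpose of this paper is to prove the theorem of [7] without these tools. For polynomial invariants it reads as follows.

> Let $G$ be a compact semi-simple Lie group and $R$ an irreducible representation. Let ${\cal W}_x^R(C,G)$ be the corresponding Chern-Simons or quantum group invariant of a knot $C$, taken at $t=e^x$ and divided by its value on the unknot. Write
> $$\log {\cal W}_x^R(C,G)=\sum_{i\ge 0}w_i^c\,x^i. \tag{1}$$
> The constant term vanishes, and every other coefficient $w_i^c$ is a Vassiliev invariant of order at most $i$ which is primitive with respect to any canonical basis.

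Irreducibility is implicit in [7], and we shall see that it cannot be omitted.

The idea is to replicate the representation together with the group. For $(G^N,R^{\otimes N})$ the replicas commute, so nothing has to be ordered. If $Z^{(p)}$ denotes the terms of the perturbative series $Z$ with $p$ connected factors, the replicated theory gives
$$Z^N=1+NZ^{(1)}+N^2Z^{(2)}+\cdots ,$$
and the coefficient of $N$ is $\log Z=Z^{(1)}$.

Product groups are the starting point of [7], and the extraction of a term linear in $N$ is the device of [12, 13]. Its algebraic counterpart is the use of convolution powers of the identity in a Hopf algebra [15]. What is new here, to our knowledge, is the proof obtained by combining them. It rests on two elementary facts, Propositions 1 and 2, which are stated in [7] and proved below. The Hopf algebra proof needs versions of both as well. Everything else in those two proofs is replaced by the comparison of one coefficient.

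Section 2 defines the invariants and lists the results that we quote. Section 3 introduces canonical bases. The replicated theory is evaluated in section 4, and the theorem is deduced in section 5. Section 6, which is not needed for the proof, treats changes of basis and connected sums. Section 7 collects some final remarks.

## 2 Chern-Simons theory

By a *datum* $X=(G,\kappa,R)$ we mean a compact connected semi-simple group, an invariant scalar product on its Lie algebra, and an irreducible complex representation, of dimension $d(R)$. The scalar product plays the role of the trace in the Chern-Simons action. The product
$$X\times X'=(G\times G',\ \kappa\oplus\kappa',\ R\otimes R')$$
is again a datum. We write $X^N$ for the product of $N$ copies of $X$.

A *diagram* $D$ is a finite graph with univalent and trivalent vertices. The univalent vertices, or *legs*, lie at distinct points of an oriented circle, the Wilson line. The edges at each trivalent vertex are cyclically ordered, and every component has a leg. Components are always taken without the Wilson line, and $D$ is *connected* if it has exactly one. The *order* $|D|$ is half the number of vertices.

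Choose an orthonormal basis $e_a$ of the Lie algebra, and put $T_a=R(e_a)$ and $f_{abc}=\kappa([e_a,e_b],e_c)$. The *group factor* of $D$ is
$$r_D(X)=\frac1{d(R)}\sum\Big(\prod f_{abc}\Big)\,{\rm Tr}\,(T_{a_1}\cdots T_{a_m}). \tag{2}$$
The sum is over labellings of the edges by basis indices, the product is over the trivalent vertices, and $a_1,\dots,a_m$ are the labels met along the Wilson line. The result does not depend on the basis. The empty diagram has group factor $1$.

In perturbation theory the vacuum expectation value of the Wilson line is the formal series
$$Z(C,X)=\frac{\langle {\cal W}_R(C,G)\rangle}{d(R)}=\sum_D\frac{I_D(C)}{|{\rm Aut}\,D|}\;r_D(X)\,x^{|D|}, \tag{3}$$
taken over diagrams without loops or double edges. The integral $I_D(C)$ runs over all *positions* of $D$: the legs lie on $C$ in the prescribed cyclic order, and the other vertices lie in ${\bf R}^3$. Both the integrand and the orientation of the space of positions are products of two-forms, one for each edge [16, sect. 3]. Reversing a cyclic order changes the sign of this orientation and of $r_D$, so it does not affect (3).

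We quote the following facts from [16] and [17, sect. 1]. The integrals converge absolutely. Their sum (3) depends only on the knot type and on the Gauss self-linking integral of $C$, which plays the role of the framing and can be given any value. When this value is zero (the standard framing), the coefficient of $x^i$ is a Vassiliev invariant of order at most $i$.

The symbol $Z(C,X)$ may equally stand for the quantum group invariant [4] divided by $d(R)$. The quantum group of $X$ is the tensor product of those of the simple factors, with deformation parameters proportional to $x$ and normalized by $\kappa$. For this invariant we quote two facts. It has an expansion
$$Z(C,X)=\sum_D a_D(C)\,r_D(X)\,x^{|D|},\qquad a_\emptyset=1, \tag{3'}$$
with coefficients $a_D(C)$ independent of $X$, namely those of the framed Kontsevich integral [18], [19, ch. XX]. In the standard framing its coefficient of $x^i$ is a Vassiliev invariant of order at most $i$ [2, 5].

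We treat both definitions and do not assume that they agree. In either case the invariant in (1) is $Z(C,X)/Z(U,X)$, where $U$ is the unknot and the framing is standard.

## 3 Structure of the perturbative series

We first express all group factors through the connected ones.

**Proposition 1:** *A group factor of order $i$ is a linear combination, with integer coefficients independent of $X$, of products of connected group factors whose orders add up to $i$.*

The proof is by induction on the number of legs, starting from the empty diagram. Since $T_aT_b-T_bT_a=\sum_cf_{abc}T_c$, exchanging two neighbouring legs changes $r_D$ by plus or minus the group factor of a diagram of the same order with one leg fewer. We may therefore assume that the legs of each component are consecutive. Each component then contributes to the trace in (2) a matrix that commutes with $G$, because it is a contraction of invariant tensors. By Schur's lemma this matrix is a scalar, and the scalar is its normalized trace, which is the group factor of the component. $\square$

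It follows that (3) and (3′) can be written as
$$Z(C,X)=\sum_{i=0}^\infty\sum_{j=1}^{d_i}\alpha_i^j(C)\,r_{ij}(X)\,x^i, \tag{4}$$
where $\alpha_i^j$ does not depend on $X$, and $r_{ij}$ is a product of $p_{ij}$ connected group factors of total order $i$. We list first the $\hat d_i$ terms with $p_{ij}=1$, and denote their factors by $\alpha_i^{j\,c}$ and $r_{ij}^c$.

By discarding redundant products we can make the $r_{ij}$ a basis of the span of the group factors of order $i$, viewed as functions of $X$. Any such basis will be called *canonical*. This includes the bases of [7], in which the factors of each $r_{ij}$ are themselves basis elements. To obtain one of those, choose a basis of the connected group factors at each order before forming the products.

In a canonical basis there are data $X_1,\dots,X_{d_i}$ for which the matrix $r_{ij}(X_l)$ is invertible. Hence $\alpha_i^j(C)$ is a fixed linear combination of the coefficients of $x^i$ in the series $Z(C,X_l)$. In the standard framing it is therefore a Vassiliev invariant of order at most $i$. As in [7], the *primitive* invariants relative to the basis are the $\alpha_i^{j\,c}$ and their linear combinations. We normalize them to vanish on the unknot:
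$$\beta_i^j(C)=\alpha_i^{j\,c}(C)-\alpha_i^{j\,c}(U).$$

## 4 The Replica Equation

Let us evaluate (2) on $X\times X'$, using the union of orthonormal bases of the two Lie algebras. A structure constant with labels from both algebras is zero, so each component of $D$ takes all its labels from one of them. The generators act as $T_a\otimes 1$ or $1\otimes T'_a$, so the trace splits. Thus
$$r_D(X\times X')=\sum_S r_{D_S}(X)\,r_{D_{\bar S}}(X'), \tag{5}$$
where $S$ runs over the sets of components of $D$, $\bar S$ is the complement of $S$, and $D_S$ retains only the components in $S$.

For a connected diagram, (5) says that $r_D(X\times X')=r_D(X)+r_D(X')$. Consequently
$$r_{ij}(X^N)=N^{p_{ij}}\,r_{ij}(X). \tag{6}$$
The full series, on the other hand, is multiplicative.

**Proposition 2:** $\;Z(C,X\times X')=Z(C,X)\,Z(C,X')$.

For the quantum group invariant, the operators assigned by $X\times X'$ to crossings, cups and caps are the tensor products of those assigned by $X$ and $X'$. The same then holds for their composition, which is the assertion.

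For the series (3), let $\Omega$ be the space of all positions of all connected diagrams. Let $d\mu$ be the Feynman integrand on $\Omega$, including the factor $x^{|D|}/|{\rm Aut}\,D|$. The diagrams with $n$ components contribute
$$Z_n(X)=\frac1{n!}\int_{\Omega^n} r_{\gamma_1\cup\dots\cup\gamma_n}(X)\;d\mu(\gamma_1)\cdots d\mu(\gamma_n). \tag{7}$$
Indeed, integrands and orientations are products of two-forms, so they factor over the components without signs. The symmetry factors also agree: a generic unlabelled position of a diagram $D$ with components $D_1,\dots,D_n$ occurs $|{\rm Aut}\,D|$ times in $I_D$, and $n!\prod_k|{\rm Aut}\,D_k|$ times in $\Omega^n$.

Now insert (5) in (7). At each order in $x$ the integrals converge absolutely, so Fubini's theorem applies. Each of the $\binom nk$ sets $S$ with $k$ elements contributes $\frac{k!\,(n-k)!}{n!}Z_k(X)Z_{n-k}(X')$. Therefore $Z_n(X\times X')=\sum_kZ_k(X)Z_{n-k}(X')$, and we sum over $n$. $\square$

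Evaluating (4) on $X^N$, with Proposition 2 on the left and (6) on the right, gives the "Replica Equation":
$$Z(C,X)^N=\sum_{i=0}^\infty\sum_{j=1}^{d_i}N^{p_{ij}}\,\alpha_i^j(C)\,r_{ij}(X)\,x^i,\qquad N=1,2,3,\dots \tag{8}$$

## 5 Factorization

Since $Z=1+O(x)$, the series $\log Z$ has no constant term, and the left side of (8) equals $\sum_pN^p(\log Z)^p/p!$. At each order in $x$, both sides of (8) are thus polynomials in $N$. They agree at every positive integer, so their coefficients of $N$ are equal. On the left this coefficient is $\log Z$. On the right it is the sum of the terms with $p_{ij}=1$. We have proved:

**FACTORIZATION THEOREM**

*For every expansion of the form (4), and in particular for the expansion in any canonical basis,*
$$\langle{\cal W}_R(C,G)\rangle=d(R)\,\exp\Big\{\sum_{i=1}^\infty\sum_{j=1}^{\hat d_i}\alpha_i^{j\,c}(C)\,r_{ij}^c(X)\,x^i\Big\}. \tag{9}$$

This holds in any framing. Take the standard framing and a canonical basis, divide (9) by its value on the unknot, and take the logarithm. We find
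$$w_0^c=0,\qquad w_i^c=\sum_{j=1}^{\hat d_i}r_{ij}^c(X)\,\beta_i^j(C)\quad(i\ge1). \tag{10}$$
Each $w_i^c$ is thus a primitive Vassiliev invariant of order at most $i$, as stated in the introduction.

No independence of the $r_{ij}$ was used to derive (9). The formula therefore holds whether bases are chosen among functions of $X$ or among diagrams modulo the STU and IHX relations. The proof also applies unchanged if $X$ is restricted to any family closed under products, for instance by fixing the normalization of $\kappa$ on each simple factor.

## 6 Change of basis and connected sums

### 6.1 Change of basis

The block structure of a change of canonical basis, found in [7, sect. 6], also follows from (6).

**THEOREM 1**

*The matrix relating two canonical bases links only elements with the same number of connected factors. In particular, the span of the $\beta_i^j$ does not depend on the canonical basis.*

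Let $r'=\sum_jc_jr_{ij}$ be an element of the second basis, with $p$ factors. On $X^N$ this relation becomes $N^pr'(X)=\sum_jc_jN^{p_{ij}}r_{ij}(X)$. The coefficient of $N^p$ expresses $r'$ through the $r_{ij}$ with $p_{ij}=p$ alone, so the other $c_j$ vanish. The geometrical factors transform by the inverse transpose matrix, which has the same blocks. $\square$

### 6.2 Connected sums

An invariant is also commonly called primitive if it is additive under connected sums, or if it cannot be built from products of other invariants. Standard arguments (see [9]) derive both properties from (10).

**THEOREM 2**

*For the quantum group invariants, every linear combination $v$ of the $\beta_i^j$ satisfies $v(C\#C')=v(C)+v(C')$. Unless $v=0$, it is not a sum of products $uu'$ of Vassiliev invariants vanishing on the unknot.*

A knot cut open at one point acts on the irreducible module as the scalar ${\cal W}_x^R(C,G)$, and these scalars multiply under connected sums. Hence each $w_i^c$ is additive for every $X$. By (10) and the linear independence of the $r_{ij}^c$, so is each $\beta_i^j$.

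For the second assertion, note that the formal difference $C-U$ is a signed sum of crossing changes. An invariant $u$ of order at most $k$ therefore vanishes on $(C-U)^{\#(k+1)}\#\,C^{\#N}$. This says that $u(C^{\#N})$ has zero $(k+1)$-th difference in $N\ge0$, so it is a polynomial in $N$. That polynomial is divisible by $N$ if $u(U)=0$. A sum of products $uu'$ thus gives a polynomial divisible by $N^2$, which can equal $v(C^{\#N})=Nv(C)$ only if $v(C)=0$. $\square$

We can now see why $R$ must be irreducible. For $R=R_0\oplus{\bf 1}$ the normalized invariant is $\theta y+1-\theta$, where $y={\cal W}_x^{R_0}(C,G)$ and $\theta$ is a series independent of $C$ with $0<\theta(0)<1$. Its value on $C\#C$ exceeds the square of its value on $C$ by $\theta(1-\theta)(y-1)^2$. This is nonzero when $y$ is the Jones polynomial of the trefoil, so the logarithm is not additive. For a reducible representation, (9) should be applied to each irreducible summand.

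## 7 Conclusions

The Factorization Theorem expresses the fact that, under $G\to G^N$, the expectation value is raised to the power $N$ while connected group factors are multiplied by $N$. The geometrical factors enter the proof only through Proposition 2. This input cannot be avoided, since (9) and the additivity of connected group factors imply it in turn.

Because (9) holds for every expansion (4), no basis is needed to compute the exponent. One may reduce each diagram as in Proposition 1, exchanging legs in any order, and discard all products of two or more factors. This recovers the prescription of [11]. The argument is specific to a single Wilson loop, where Schur's lemma makes the group factors scalars. It does not replace the results of [13, 14] on several Wilson lines.
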